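\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\vv}{\mathfrak v}

\begin{document}

\title{The flexibility of amphicheiral hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The holonomy of a closed hyperbolic 3--manifold sometimes deforms in the larger groups of projective, conformal or complex hyperbolic geometry. In the absence of totally geodesic surfaces, the reason for this has been poorly understood.

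We prove that every \emph{amphicheiral} closed hyperbolic 3--manifold with even first Betti number has nontrivial projective and complex hyperbolic deformations. As a consequence, infinitely many non-Haken manifolds are flexible. We also study Scannell's infinitesimal conformal deformations of the Fibonacci manifolds, and show that all of them are integrable when the index is odd.

\medskip
\noindent\emph{MSC:} 57M50; 22E40; 53A20\\
\emph{Keywords:} Projective structures; flat conformal structures; non-Haken manifolds; Lefschetz numbers.
\end{abstract}

\section{Introduction}

The hyperbolic metric of a closed 3--manifold cannot be deformed, but the projective and the flat conformal structures that it induces sometimes can. The classical source of deformations is bending along an embedded totally geodesic surface \cite{JM}. Reflection orbifolds give further examples, both conformal \cite{Kapovich} and projective \cite{CHL}. Branched totally geodesic surfaces carry infinitesimal deformations \cite{BS,Monroe}. In the opposite direction, many Dehn fillings are known to be rigid \cite{Kapovich,ScannellDuke,FP,HP}. We refer to \cite{CLM} for a survey of the projective case.

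Throughout, $N$ is a closed, connected, orientable hyperbolic 3--manifold, $\Gamma=\pi_1(N)$, and $\rho\colon\Gamma\to SO_0(3,1)$ is its holonomy.

\begin{definition}
Let $G$ be one of $SL(4,\R)$, $SU(3,1)$ or $SO_0(4,1)$. The \emph{deformation space} $\Def(N,G)$ is the germ of $\Hom(\Gamma,G)/G$ at $[\rho]$. We call $N$ \emph{projectively flexible} if $\Def(N,SL(4,\R))$ is not a point.
\end{definition}

These germs are real analytic sets. The points of $\Def(N,SL(4,\R))$ are holonomies of properly convex projective structures on $N$ \cite{Koszul}. Those of $\Def(N,SO_0(4,1))$ are holonomies of flat conformal structures. Those of $\Def(N,SU(3,1))$ are discrete and faithful, as convex cocompactness is an open condition.

Cooper, Long and Thistlethwaite discovered by computer that a few small manifolds are projectively flexible although they cannot be bent \cite{CLTEM,CLTGT}. One of them, Vol3, is not even Haken. This contrasts with representations in $SL(2,\mathbf C)$, where a curve of characters always produces an incompressible surface \cite{CS}. They describe the class of flexible manifolds as mysterious. In particular, their work leaves open whether the non-Haken examples are sporadic: to our knowledge, only finitely many have been found, each by a separate computation. Our purpose is to settle this question by means of a topological criterion for flexibility.

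\begin{definition}
The manifold $N$ is \emph{amphicheiral} if it has an orientation reversing self-homeomorphism.
\end{definition}

\begin{thm}\label{thm:main}
If $N$ is amphicheiral and its first Betti number is even, then $\Def(N,SL(4,\R))$ and $\Def(N,SU(3,1))$ have positive dimension. In particular, every amphicheiral hyperbolic rational homology sphere is projectively flexible.
\end{thm}

No assumption is made on the twisted cohomology of $N$. By Mostow rigidity, an amphicheiral $N$ has an orientation reversing isometry, and a suitable odd power of it has order a power of two. Theorem~\ref{thm:main} is deduced from the following estimate.

\begin{thm}\label{thm:dimension}
Let $\varphi$ be an orientation reversing isometry of $N$ of order $2^a$.
\begin{enumerate}[(i)]
\item For $G=SL(4,\R)$ and for $G=SU(3,1)$,
$$
\dim\Def(N,G)\geq
\begin{cases}
\frac32\,|\chi(\Fix\varphi)| & \text{if } a=1,\\[2pt]
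\frac12\,|\chi(\Fix\varphi)| & \text{if } a\geq2.
\end{cases}
$$
\item Assume $a=1$, and let $\Fix\varphi$ consist of $f$ isolated points and a possibly empty surface $F$. Then
$$
\dim\Def(N,SO_0(4,1))\geq f+|\chi(F)|.
$$
\end{enumerate}
\end{thm}

Thus an isolated fixed point can play the role of a mirror. Applying Theorem~\ref{thm:main} to symmetric Dehn fillings, we obtain:

\begin{thm}\label{thm:nonhaken}
There are infinitely many non-Haken closed hyperbolic 3--manifolds that are projectively flexible and whose holonomy also deforms in $SU(3,1)$. Explicitly, the $(m,-m)$--surgery on the two-bridge link $6^2_2$ has these properties for every sufficiently large integer $m$.
\end{thm}

The idea behind these results comes from Heusener and Porti \cite[\S8.2]{HP}. They consider the orbifold with singular locus the figure eight knot and large ramification index. They compute that an orientation reversing symmetry acts as $+1$ on $H^1$ and as $-1$ on $H^2$, and conclude that every obstruction to integrability vanishes. Ballas extended this to orbifold fillings of other amphicheiral knots, under cohomological rigidity hypotheses \cite{Ballas}.

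Here we replace the computation of cohomology by a Lefschetz number. Lefschetz numbers of orientation reversing symmetries are a familiar way of producing cohomology classes; see Hempel \cite{Hempel} and Rohlfs \cite{Rohlfs}, and compare the twisted Euler characteristics in \cite{PortiDim}. In our setting they do not force the obstructions to vanish. They show that there are more symmetric unknowns than symmetric equations, and the Borsuk--Ulam theorem then provides real solutions.

\medskip

A second problem concerns the Fibonacci manifold $M_n$, the $n$--fold cyclic cover of $S^3$ branched along the figure eight knot, which is hyperbolic for $n\geq4$ \cite{HKM,HLM}. Scannell constructed nontrivial infinitesimal deformations of $M_n$ in $SO_0(4,1)$ \cite{Scannell}. As far as we know, their integrability has not been established for any $n$.

\begin{thm}\label{thm:fibonacci}
Let $n\geq5$ be odd. Then every infinitesimal deformation of $M_n$ in $SO_0(4,1)$ is integrable, and $\Def(M_n,SO_0(4,1))$ is a smooth surface.
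\end{thm}

We do not decide the case of even $n$; see Remark~\ref{rem:even}. With one more dimension, the parity plays no role.

\begin{prop}\label{prop:five}
For every $n\geq4$, the holonomy of $M_n$ is the endpoint of an arc of pairwise non-conjugate representations in $SO_0(5,1)$.
\end{prop}

The manifold $M_4$ is not Haken and contains no immersed totally geodesic surface \cite{Scannell}. Kapovich conjectured that deformations in $SO_0(4,1)$ require an embedded quasi-Fuchsian surface \cite{Kapovich}. Proposition~\ref{prop:five} shows that the analogous statement for $SO_0(5,1)$ is false. The same manifold also gives large deformation spaces in a commensurability class where bending is never available.

\begin{prop}\label{prop:covers}
The dimension of $\Def(N,SL(4,\R))$ is unbounded as $N$ ranges over the finite covers of $M_4$.
\end{prop}

The plan of the paper is the following. Section~\ref{sec:deformations} describes the deformation space as the zero set of an equivariant map. In Section~\ref{sec:action} we compute how an orientation reversing isometry acts on cohomology. Theorems~\ref{thm:main} and~\ref{thm:dimension} are proved in Section~\ref{sec:dimension}. Section~\ref{sec:examples} deals with the two-bridge link and the Fibonacci manifolds, and contains the remaining proofs.

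\section{Deformations and obstructions}\label{sec:deformations}

In this section we fix the coefficient modules, recall the local model for the deformation space, and prove a lemma on real zero sets.

\subsection{The Lie algebras}

Let $J=\operatorname{diag}(1,1,1,-1)$, let $V=\R^{3,1}$, and identify $\Isom(\HH^3)$ with the subgroup $O^+(3,1)$ of $O(3,1)$ that preserves the upper sheet of the hyperboloid. Set $\h=\mathfrak{so}(3,1)$ and
$$
\vv=\{x\in\mathfrak{sl}(4,\R)\mid x^tJ=Jx\}.
$$
The module $\vv$ is the traceless part of the symmetric square of $V$. The group $O^+(3,1)$ acts by conjugation on the three Lie algebras below, through $s\mapsto\operatorname{diag}(s,1)$ in the last case. As in \cite{JM,CLTGT}, they split as $O^+(3,1)$--modules:
$$
\mathfrak{sl}(4,\R)=\h\oplus\vv,\qquad
\mathfrak{su}(3,1)=\h\oplus\mathbf i\,\vv,\qquad
\mathfrak{so}(4,1)=\h\oplus V.
$$
We write each splitting as $\g=\h\oplus\m$, so $\m$ is isomorphic to $\vv$ or to $V$. The linear map $\theta$ equal to $+1$ on $\h$ and to $-1$ on $\m$ is an automorphism of $\g$, and it commutes with $O^+(3,1)$. The Killing form restricts to non-degenerate invariant forms on $\h$ and on $\m$.

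\begin{lemma}\label{lem:basic}
We have $H^0(N;\m)=H^3(N;\m)=0$, and $H^i(N;\g)=H^i(N;\m)$ for $i=1,2$.
\end{lemma}

\begin{proof}
The module $\m$ has no nonzero $SO_0(3,1)$--invariant vector, so $H^0(N;\m)=0$ by Borel density. Weil's rigidity theorem \cite{Weil} gives $H^1(N;\h)=0$. By Poincar\'e duality, $H^3(N;\m)=0$ and $H^2(N;\h)=0$.
\end{proof}

For Proposition~\ref{prop:five} we shall also need
\begin{equation}\label{eq:so51}
\mathfrak{so}(5,1)=\h\oplus(V\otimes\R^2)\oplus\mathfrak{so}(2),
\end{equation}
on which $O^+(3,1)\times SO(2)$ acts by automorphisms.

\subsection{The obstruction map}

Let $G$ be one of $SL(4,\R)$, $SU(3,1)$, $SO_0(4,1)$ or $SO_0(5,1)$, and let $Z$ be the centralizer of $\rho(\Gamma)$ in $G$. In the first three cases $Z$ is the center of $G$, and it acts trivially on $\g$. In the last case $Z=SO(2)$.

Let $E=(\HH^3\times\g)/\Gamma$ be the flat bundle of Lie algebras over $N$. An isometry $\varphi$ of $N$, with lift $s\in O^+(3,1)$, acts on $E$ by
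$$
[x,\xi]\mapsto[sx,\Ad(s)\xi].
$$
This does not depend on the lift. So the compact group
$$
K=\Isom(N)\times\langle\theta\rangle,\quad\text{ or }\quad K=\Isom(N)\times SO(2)\ \text{ if } G=SO_0(5,1),
$$
acts on $E$, preserving the flat connection and the bracket.

The following is Kuranishi's local model for flat connections; see \cite{GM88,GM90}.

\begin{thm}\label{thm:kuranishi}
There are a $K$--invariant ball $U$ around $0$ in $H^1(N;\g)$, a real analytic map
$$
\kappa\colon U\to H^2(N;\g),\qquad\kappa(0)=0,
$$
and an analytic family of representations $\rho_h\colon\Gamma\to G$, for $h\in\kappa^{-1}(0)$, with $\rho_0=\rho$, such that:
\begin{enumerate}[(i)]
\item The map $h\mapsto[\rho_h]$ induces a homeomorphism from $\kappa^{-1}(0)/Z$ onto a neighborhood of $[\rho]$ in $\Hom(\Gamma,G)/G$.
\item The map $\kappa$ is $K$--equivariant.
\end{enumerate}
\end{thm}

We recall the construction, since (ii) is read from it. Choose a $K$--invariant Euclidean metric on $E$. Let $d^*$, $\mathcal G$ and $P$ be the adjoint of the flat differential $d$, the Green operator and the harmonic projection, and identify cohomology with harmonic forms. For small $h\in H^1(N;\g)$, the equation
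$$
\alpha+\tfrac12\,d^*\mathcal G[\alpha,\alpha]=h
$$
has a unique small solution $\alpha(h)$, which is analytic in $h$. One sets $\kappa(h)=\frac12P[\alpha(h),\alpha(h)]$. The connection $d+\alpha(h)$ is flat precisely when $\kappa(h)=0$, and $\rho_h$ is then its holonomy. The operators $d^*$, $\mathcal G$, $P$ and the bracket commute with $K$, including its orientation reversing elements. Uniqueness of $\alpha(h)$ therefore gives (ii).

Assertion (i) is the slice theorem for the gauge condition $d^*\alpha=0$. It applies to our non-compact groups because $\rho(\Gamma)$ lies in no proper parabolic subgroup of $G$, so that $G$ acts properly on a neighborhood of the orbit of $\rho$; cf.\ \cite[\S1]{JM}.

For the first three groups, we identify $\Def(N,G)$ with the germ of $\kappa^{-1}(0)$ at the origin. By Lemma~\ref{lem:basic}, $\theta$ acts as $-1$ on both the source and the target of $\kappa$. Hence
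\begin{equation}\label{eq:odd}
\kappa(-h)=-\kappa(h).
\end{equation}

\subsection{The zeros of an odd map}

A real system with more unknowns than equations may have an isolated solution. Equation~(\ref{eq:odd}) rules this out, by the following standard consequence of the Borsuk--Ulam theorem.

\begin{lemma}\label{lem:borsuk}
Let $k\colon(\R^p,0)\to(\R^q,0)$ be the germ of an odd real analytic map. Then $k^{-1}(0)$ has dimension at least $p-q$ at the origin.
\end{lemma}

\begin{proof}
Let $d$ be this dimension. The set of limits at $0$ of lines joining $0$ to other points of $k^{-1}(0)$ is a closed subanalytic subset of $\R\mathbf P^{p-1}$. Its dimension is at most $d-1$, as it is the frontier of a $d$--dimensional subanalytic set in the blow-up of the origin \cite{BM}. A generic linear subspace $L\subset\R^p$ of dimension $p-d$ contains none of these lines. So $0$ is isolated in $k^{-1}(0)\cap L$. If $p-d>q$, the Borsuk--Ulam theorem gives a zero of $k$ on every small sphere of $L$ centered at $0$, a contradiction.
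\end{proof}

\section{The action of an isometry on cohomology}\label{sec:action}

In this section $\varphi$ is an orientation reversing isometry of $N$, and $W$ is one of the modules $V$ and $\vv$. The isometry acts on the associated flat bundle as before. It has finite order, hence so does its action on $H^*(N;W)$.

\subsection{The Poincar\'e duality}

Let $m_+$ and $m_-$ denote the multiplicities of the eigenvalues $+1$ and $-1$ of $\varphi$ on $H^1(N;W)$. We set
$$
e(\varphi,W)=m_+-m_-,\qquad L(\varphi,W)=\sum_{i=0}^3(-1)^i\tr\big(\varphi\mid H^i(N;W)\big).
$$

\begin{lemma}\label{lem:duality}
\begin{enumerate}[(i)]
\item The eigenvalues of $\varphi$ on $H^2(N;W)$ are the opposites of its eigenvalues on $H^1(N;W)$, with multiplicities.
\item $L(\varphi,W)=-2\tr\big(\varphi\mid H^1(N;W)\big)$.
\item If $\varphi$ has order $2^a$, then
$$
e(\varphi,W)=-\frac1{2^a}\sum_{\substack{0<j<2^a\\ j\text{ odd}}}L(\varphi^j,W).
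$$
\end{enumerate}
\end{lemma}

\begin{proof}
The invariant form on $W$ and integration over $N$ give a perfect pairing between $H^1(N;W)$ and $H^2(N;W)$. Since $\varphi$ reverses the orientation, it multiplies this pairing by $-1$. So an eigenvalue $\lambda$ on $H^1$ corresponds to an eigenvalue $-\lambda^{-1}$ on $H^2$. The spectrum of a real operator of finite order is invariant under inversion, and (i) follows. Assertion (ii) follows from (i) and Lemma~\ref{lem:basic}. Finally,
$$
m_\pm=\frac1{2^a}\sum_{j=0}^{2^a-1}(\pm1)^j\tr\big(\varphi^j\mid H^1(N;W)\big).
$$
Subtracting and applying (ii) to the odd powers of $\varphi$, we get (iii).
\end{proof}

\subsection{The Lefschetz formula}

Triangulate $N$ so that $\varphi$ is simplicial and fixes pointwise every simplex that it preserves. The Hopf trace formula on twisted cochains gives
\begin{equation}\label{eq:lefschetz}
L(\varphi,W)=\sum_C\chi(C)\,\tr(s_C\mid W).
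\end{equation}
Here $C$ runs over the components of $\Fix\varphi$, and $s_C\in O^+(3,1)$ is a lift of $\varphi$ that fixes a point over $C$.

As $s_C$ reverses the orientation, it is conjugate to
$$
s(\vartheta)=\begin{pmatrix}
\cos\vartheta&-\sin\vartheta&0&0\\
\sin\vartheta&\cos\vartheta&0&0\\
0&0&-1&0\\
0&0&0&1
\end{pmatrix}
$$
for some angle $\vartheta$. If $\vartheta\in2\pi\Z$, then $C$ is a closed totally geodesic surface, possibly one-sided, and $\chi(C)<0$. Otherwise $C$ is a point. From $\tr(s\mid\vv)=\frac12\big((\tr s)^2+\tr(s^2)\big)-1$, we obtain
\begin{equation}\label{eq:traces}
\tr\big(s(\vartheta)\mid V\big)=2\cos\vartheta,\qquad
\tr\big(s(\vartheta)\mid\vv\big)=1+2\cos2\vartheta.
\end{equation}

\begin{prop}\label{prop:excess}
Let $\varphi$ have order $2^a$.
\begin{enumerate}[(i)]
\item If $a=1$, and $\Fix\varphi$ consists of $f$ isolated points and a surface $F$, then
$$
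e(\varphi,\vv)=-\tfrac32\,\chi(\Fix\varphi),\qquad e(\varphi,V)=f-\chi(F).
$$
\item If $a\geq2$, then $\Fix\varphi$ is a finite set, say of $f$ points, and
$$
e(\varphi,\vv)=\begin{cases} f/2&\text{if }a=2,\\ -f/2&\text{if }a\geq3.\end{cases}
$$
\end{enumerate}
\end{prop}

\begin{proof}
If $a=1$, then $\vartheta=\pi$ at the isolated points and $\vartheta=0$ along $F$. Equations~(\ref{eq:lefschetz}) and~(\ref{eq:traces}) give $L(\varphi,\vv)=3\chi(\Fix\varphi)$ and $L(\varphi,V)=2\chi(F)-2f$. We conclude by Lemma~\ref{lem:duality}(iii).

Assume $a\geq2$. An isometry has the same order as its differential at a fixed point. Hence at every fixed point $e^{\mathbf i\vartheta}$ has order exactly $2^a$, and the point is isolated. The odd powers $\varphi^j$ generate the same group as $\varphi$, so they have the same fixed points, with angles $j\vartheta$. Therefore each fixed point contributes
$$
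\sum_{j\text{ odd}}(1+2\cos2j\vartheta)
$$
to the sum in Lemma~\ref{lem:duality}(iii). If $a=2$, there are two terms, both equal to $-1$. If $a\geq3$, the substitution $j\mapsto j+2^{a-2}$ permutes the odd residues and changes the sign of $\cos2j\vartheta$. The cosines cancel, and the contribution is $2^{a-1}$.
\end{proof}

\section{The dimension of the deformation space}\label{sec:dimension}

We now restrict the obstruction map to the classes fixed by a symmetry. Here $G$ is one of $SL(4,\R)$, $SU(3,1)$ and $SO_0(4,1)$, with $\g=\h\oplus\m$.

\begin{prop}\label{prop:bound}
For every orientation reversing isometry $\varphi$ of $N$,
$$
\dim\Def(N,G)\geq|e(\varphi,\m)|.
$$
\end{prop}

\begin{proof}
Let $\psi\in K$ be $\varphi$ if $m_+\geq m_-$, and $\varphi\theta$ otherwise. Recall that $H^i(N;\g)=H^i(N;\m)$ for $i=1,2$, and that $\theta$ acts there as $-1$. So the subspace $H^1(N;\g)^\psi$ of fixed classes has dimension $\max(m_+,m_-)$. By Lemma~\ref{lem:duality}(i), $H^2(N;\g)^\psi$ has dimension $\min(m_+,m_-)$.

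By equivariance, $\kappa$ restricts to a map
$$
U\cap H^1(N;\g)^\psi\to H^2(N;\g)^\psi,
$$
which is odd by (\ref{eq:odd}). According to Lemma~\ref{lem:borsuk}, its zero set has dimension at least $|m_+-m_-|$ at the origin. This zero set is contained in $\kappa^{-1}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Combine Propositions~\ref{prop:excess} and~\ref{prop:bound}. For (i), $\m$ is isomorphic to $\vv$. For (ii), $\m=V$ and $\chi(F)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Mostow rigidity $N$ has an orientation reversing isometry. Replacing it by an odd power, we obtain one, $\varphi$, of order $2^a$. Let $t$ be the trace of $\varphi$ on $H^1(N;\R)$. The traces on $H^0$, $H^2$ and $H^3$ are $1$, $-t$ and $-1$. Thus the Lefschetz formula with trivial coefficients reads
$$
\chi(\Fix\varphi)=2-2t.
$$
The characteristic polynomial of $\varphi$ on $H^1(N;\R)$ has integer coefficients. It is therefore a product of factors $x-1$, $x+1$ and $x^{2^j}+1$ with $j\geq1$. The factors of the last kind have even degree, and their roots add up to zero. Hence $t\equiv b_1(N)\pmod 2$. Since $b_1(N)$ is even, $t\neq1$ and $\chi(\Fix\varphi)\neq0$. Theorem~\ref{thm:dimension}(i) now applies.
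\end{proof}

\begin{remark}
By the curve selection lemma, a deformation space of positive dimension contains a non-constant analytic arc starting at $[\rho]$. So the deformations above are actual paths of representations.
\end{remark}

\section{Examples}\label{sec:examples}

We treat two families: Dehn fillings on a two-bridge link, and the Fibonacci manifolds together with their covers.

\subsection{The link $6^2_2$}

Slopes on a link in $S^3$ are measured in the meridian--longitude basis of each component, so that the meridian has slope $\infty$. A surface is \emph{essential} if it is orientable, incompressible, boundary incompressible and not boundary parallel. We use the following consequence of the classification of Floyd and Hatcher \cite{FH}; the slopes are computed in \cite{HS}.

\begin{thm}[\cite{FH,HS}]\label{thm:FH}
Let $M$ be the exterior of a hyperbolic two-bridge link with two components. Then $M$ contains no closed essential surface. Moreover, there is a constant $C$ such that every essential surface in $M$ has a boundary curve with slope in $[-C,C]$.
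\end{thm}

The constant is read from those papers as follows. Meridional compressions do not alter the non-meridional boundary curves. After performing them, the surface is carried by one of finitely many branched surfaces. Its boundary runs $\alpha$ times along one component of the link and $\beta$ times along the other, where $\alpha\geq\beta\geq0$ and $\alpha>0$. The slope on the first component has the form $x+y\beta/\alpha$, or $x+yr$ with $|r|\leq1$. The integers $x$ and $y$ depend only on the branched surface.

\begin{proof}[Proof of Theorem~\ref{thm:nonhaken}]
The link $6^2_2$ is the hyperbolic two-bridge link with fraction $10/3$. Let $M$ be its exterior and $N_m$ the filling with slopes $(m,-m)$. By Thurston's Dehn filling theorem \cite{Thurston}, $N_m$ is hyperbolic for large $m$. If $\ell$ is the linking number, then
$$
|H_1(N_m;\Z)|=\left|\det\begin{pmatrix}m&\ell\\ \ell&-m\end{pmatrix}\right|=m^2+\ell^2.
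$$
So the $N_m$, for $m>0$, are pairwise distinct rational homology spheres.

Since $3^2\equiv-1\pmod{10}$, Schubert's classification shows that an orientation reversing homeomorphism of $S^3$ preserves the link. The components of a two-bridge link can be exchanged by an orientation preserving homeomorphism \cite[Ch.~12]{BZ}. Composing if necessary, we find an orientation reversing homeomorphism that exchanges them. It sends the slope $r$ on either component to the slope $-r$ on the other one, hence it extends to $N_m$. Thus $N_m$ is amphicheiral, and Theorem~\ref{thm:main} gives the deformations.

It remains to check that $N_m$ is not Haken when it is hyperbolic and $m>C$. Otherwise, choose a closed orientable incompressible surface $S\subset N_m$ that meets the filling solid tori in the least possible number of meridian discs. By minimality, $S\cap M$ is essential in $M$. It is either closed, or all its boundary curves have slope $\pm m$. Both possibilities contradict Theorem~\ref{thm:FH}.
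\end{proof}

\subsection{The Fibonacci manifolds}

We first describe a symmetry of $M_n$ and its action on $H^1(M_n;V)$. Theorem~\ref{thm:fibonacci} and Proposition~\ref{prop:five} are proved in Paragraph~\ref{par:deform}. We always assume $n\geq4$.

\subsubsection{An isometry of order $2n$}

Let $S$ be the compact torus with one hole, with a base point on $\partial S$. Its fundamental group $\Pi$ is free on $x_0,x_1$, with boundary word $\lambda=x_0x_1x_0^{-1}x_1^{-1}$. The automorphism
$$
\sigma(x_0)=x_1,\qquad\sigma(x_1)=x_0x_1
$$
satisfies $\sigma(\lambda)=\lambda^{-1}$. So it is induced by an orientation reversing diffeomorphism $g$ of $S$. We may assume that, on a collar of $\partial S$, $g$ is given by a reflection of the circle $\partial S$ fixing the base point.

Define $\Phi(x,t)=(g(x),t+1)$ on $S\times\R$. The quotient by $\Phi^{2n}$ has boundary $\partial S\times\R/2n\Z$. Fill it with $\partial S\times D^2$, so that the circles $\{y\}\times\R/2n\Z$ bound discs. The result is the open book with page $S$ and monodromy $g^{2n}$. For $n=1$ this is $S^3$, with the figure eight knot as binding. In general it is the $n$--fold cyclic branched cover $M_n$, and
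$$
\Gamma=\pi_1(M_n)=\langle x_0,x_1\mid\sigma^{2n}(x_0)=x_0,\ \sigma^{2n}(x_1)=x_1\rangle.
$$
The eigenvalues of $\sigma$ on $H_1(S;\R)$ are $(1\pm\sqrt5)/2$, so $b_1(M_n)=0$.

The map $\Phi$ induces an orientation reversing diffeomorphism $\varphi$ of $M_n$ of order $2n$. On $\partial S\times D^2$ it is the product of the reflection of $\partial S$ and the rotation of angle $\pi/n$. Away from the binding it moves every page. Thus $\varphi$ has exactly two fixed points, both with angle $\vartheta=\pi/n$. One of them is the base point, and $\varphi$ induces $\sigma$ on $\Gamma$.

A smooth action of a finite group on a closed hyperbolic 3--manifold is smoothly conjugate to an isometric one \cite[Theorem~H]{DL}. We may therefore assume that $\varphi$ is an isometry. Let $s\in O^+(3,1)$ be its lift at the base point, so that $s\gamma s^{-1}=\sigma(\gamma)$ for $\gamma\in\Gamma$.

\subsubsection{The cohomology}

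The existence of nonzero classes in the next lemma is due to Scannell \cite{Scannell}. We give a proof that also determines the action of $\varphi$.

\begin{lemma}\label{lem:fibcohomology}
The spaces $H^1(M_n;V)$ and $H^2(M_n;V)$ have dimension two. The eigenvalues of $\varphi$ are $-e^{\pm\mathbf i\pi/n}$ on the first and $e^{\pm\mathbf i\pi/n}$ on the second.
\end{lemma}

\begin{proof}
Write $H=H^1(M_n;V)$. By (\ref{eq:lefschetz}), (\ref{eq:traces}) and Lemma~\ref{lem:duality}(ii),
\begin{equation}\label{eq:fibtrace}
\tr(\varphi\mid H)=-2\cos(\pi/n).
\end{equation}
This number lies strictly between $-2$ and $-1$. As $\varphi$ has finite order, $\dim H\geq2$.

Since $\Pi$ surjects onto $\Gamma$, the space $H$ embeds in $H^1(\Pi;V)$. A cocycle $z$ on $\Pi$ is determined by the arbitrary pair $(u_0,u_1)=(z(x_0),z(x_1))\in V^2$. The coboundaries form a copy of $V$, so $\dim H^1(\Pi;V)=4$. The action of $\varphi$ on $H$ is the restriction of the operator $A$ on $H^1(\Pi;V)$ induced by $(Az)(\gamma)=s^{-1}z(\sigma(\gamma))$. On cocycles this is
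$$
(u_0,u_1)\mapsto(s^{-1}u_1,\ s^{-1}u_0+s^{-1}x_0u_1),
$$
with trace $\tr(s^{-1}x_0)$ and determinant $(\det s)^{-2}=1$. On coboundaries it is $s^{-1}$, with determinant $-1$. Moreover,
$$
x_1s^{-1}x_1^{-1}=s^{-1}\sigma(x_1)x_1^{-1}=s^{-1}x_0,
$$
so the two traces agree. Hence $\tr A=0$ and $\det A=-1$.

Suppose that $\dim H\geq3$. Then three eigenvalues of $A$ have modulus one, and so does the fourth. As $A$ is real with determinant $-1$, they are $1$, $-1$ and $e^{\pm\mathbf i\beta}$ for some $\beta$. The trace being zero, they are $\pm1$ and $\pm\mathbf i$. But then $A$ has integer trace on every invariant real subspace, which contradicts (\ref{eq:fibtrace}).

Therefore $\dim H=2$, and (\ref{eq:fibtrace}) determines the eigenvalues on $H$. The statement on $H^2$ follows from Lemma~\ref{lem:duality}(i).
\end{proof}

\subsubsection{Deforming the conformal structure of $M_n$}\label{par:deform}

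\begin{proof}[Proof of Theorem~\ref{thm:fibonacci}]
Let $n$ be odd and $\g=\mathfrak{so}(4,1)$. By Lemmas~\ref{lem:basic} and~\ref{lem:fibcohomology}, $\varphi^n$ acts as $+1$ on $H^1(M_n;\g)$ and as $-1$ on $H^2(M_n;\g)$. For every $h\in U$,
$$
\kappa(h)=\kappa(\varphi^nh)=\varphi^n\kappa(h)=-\kappa(h).
$$
So $\kappa$ vanishes identically. By Theorem~\ref{thm:kuranishi}, the deformation space is a neighborhood of $0$ in the plane $H^1(M_n;\g)$.
\end{proof}

\begin{remark}\label{rem:even}
For even $n$, identify $H^1(M_n;V)$ and $H^2(M_n;V)$ with $\mathbf C$ so that $\varphi$ acts as multiplication by $-e^{\mathbf i\pi/n}$ and $e^{\mathbf i\pi/n}$ respectively. The map $z\mapsto\bar z^{\,n-1}$ is odd and equivariant, and has an isolated zero. So the symmetries $\varphi$ and $\theta$ do not decide whether $M_n$ deforms in $SO_0(4,1)$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
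Let $\g=\mathfrak{so}(5,1)$. By (\ref{eq:so51}), Weil's theorem and $b_1(M_n)=0$,
$$
H^i(M_n;\g)=H^i(M_n;V)\otimes\R^2,\qquad i=1,2.
$$
Let $r\in SO(2)$ be the rotation with eigenvalues $-e^{\pm\mathbf i\pi/n}$, and set $\psi=(\varphi,r)\in K$. By Lemma~\ref{lem:fibcohomology}, the eigenvalues of $\psi$ are
$$
1,\ 1,\ e^{\pm2\pi\mathbf i/n}\ \text{ on }H^1(M_n;\g),\qquad
-1,\ -1,\ -e^{\pm2\pi\mathbf i/n}\ \text{ on }H^2(M_n;\g).
$$
As $n\geq4$, $\psi$ fixes a plane in $H^1$ and no nonzero vector in $H^2$. Thus $\kappa$ vanishes on this plane. The centralizer $Z=SO(2)$ preserves the norm on $H^1(M_n;\g)$. By Theorem~\ref{thm:kuranishi}(i), a short radial segment in the plane gives pairwise non-conjugate representations.
\end{proof}

\subsubsection{The finite covers of $M_4$}

\begin{proof}[Proof of Proposition~\ref{prop:covers}]
For $n=4$ the lift $s$ has order $8$. We construct covers on which it has many fixed points.

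The pairs of endpoints of axes of elements of $\Gamma$ are dense in $\partial\HH^3\times\partial\HH^3$. So we can choose $\gamma\in\Gamma$ such that the sixteen fixed points of the elements $s^j\gamma s^{-j}$, $j\in\Z/8$, are distinct. After replacing $\gamma$ by a large power, the elements $\gamma_j=s^j\gamma s^{-j}$ freely generate a Schottky group $\Lambda$.

Quasiconvex subgroups of closed hyperbolic 3--manifold groups are retracts of finite index subgroups, by the theorems of Agol \cite{Agol} and Haglund \cite{Haglund}. Let $\Gamma'$ be a finite index subgroup of $\Gamma$ that retracts onto $\Lambda$, and set $\Gamma_0=\bigcap_js^j\Gamma's^{-j}$. The group $\Gamma_0$ is normalized by $s$ and contains $\Lambda$. The retraction gives a homomorphism $u_0\colon\Gamma_0\to\Z$ with $u_0(\gamma_0)=1$ and $u_0(\gamma_j)=0$ for $j\neq0$. Then
$$
u(\delta)=\sum_{j\in\Z/8}u_0(s^j\delta s^{-j})
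$$
defines an $s$--invariant homomorphism $u\colon\Gamma_0\to\Z$, which is onto because $u(\gamma_0)=1$.

For $\ell\geq1$, let $\Gamma_\ell=u^{-1}(\ell\Z)$. The element $s$ induces an orientation reversing isometry $\varphi_\ell$ of $\HH^3/\Gamma_\ell$ of order $8$. It has a fixed point, and it commutes with the free action of $\Gamma_0/\Gamma_\ell\cong\Z/\ell$. Hence it has at least $\ell$ fixed points, all of them isolated by Proposition~\ref{prop:excess}(ii). Theorem~\ref{thm:dimension}(i) yields
$$
\dim\Def\big(\HH^3/\Gamma_\ell,SL(4,\R)\big)\geq\ell/2.\qedhere
$$
\end{proof}

\end{document}
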